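\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tf}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{IDEAL GAS STEPHANI--BARNES UNIVERSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All the solutions of Einstein equations that describe a non barotropic ideal gas in shear-free, irrotational and expanding motion are obtained, together with their thermodynamic schemes. They are the ideal gas Stephani Universes and exactly seven families of Petrov type D. For a classical ideal gas or a Synge gas, only the Robertson--Walker models move in this way. One of the seven families contains a regular gas sphere that collapses to a Schwarzschild black hole while satisfying the energy and compressibility conditions.
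\end{abstract}

\section{Introduction}

Perfect fluids with zero shear, zero vorticity and nonzero expansion were studied with spherical symmetry by Wyman \cite{wy} and by Kustaanheimo and Qvist \cite{kq}, and in general by Barnes \cite{ba}. The conformally flat ones are the Stephani Universes \cite{st}. The others include type D metrics with spherical, plane or hyperbolic symmetry, and also a class with a single Killing vector that was missing from Barnes' list and was found by Wylleman and Beke \cite{wb}. We call all of them \emph{Stephani--Barnes solutions}. In comoving coordinates they take the form
\begin{equation}
g=-N^2\dd t^2+V^{-2}\gamma,\qquad N=-\frac{V_t}{HV},\qquad u=\frac1N\,\partial_t ,
\label{metric}
\end{equation}
where $\gamma$ is a time-independent Riemannian 3-metric and $3H\neq0$ is the expansion.

Which fluids can move in this way? For a barotropic relation $p=p(\rho)$ the answer was given by Collins and Wainwright \cite{cw}. Beyond that case, the work has concentrated on the Stephani Universes. Bona and Coll \cite{bc} found those that admit a thermodynamic scheme, and Sussman \cite{su} interpreted some of them as ideal gases. Coll and Ferrando \cite{cf1,cf2} then obtained all the ideal gas Stephani Universes, and showed that their squared speed of sound is a quadratic polynomial in $p/\rho$. Later papers analyse the physical admissibility of these models \cite{cfs,mfs} and carry the same programme to several geodesic families (see \cite{me} for a review).

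We know of no corresponding result for Stephani--Barnes solutions with nonzero Weyl tensor. The method of \cite{cf1,cf2} starts from an explicit metric whose energy density depends on time alone, and neither feature is available in general.

Here we solve the ideal gas problem for the whole Stephani--Barnes class, with any cosmological constant and without assuming any symmetry. Section 2 collects the field equations, and section 3 turns the ideal gas law into a functional equation. That equation is solved in section 4, where theorems \ref{t1} and \ref{t2} give the classification. In section 5 we apply it to the classical and Synge gases (theorem \ref{t3}) and to gravitational collapse (theorem \ref{t4}).

\section{Stephani--Barnes solutions}

We write Einstein equations as $G+\Lambda g=(\rho+p)u\otimes u+pg$, and take all fields to be smooth. The operators $\nabla$ and $\dv$ refer to $\gamma$. Unless otherwise stated, the differential $\dd$ of a scalar is taken at constant $t$. The trace-free part of a spatial tensor $A$ is $\tf{A}$, and $S=\tf{\mathrm{Ric}(\gamma)}$. A hat marks quantities of the metric $\hat g=V^{-2}\gamma$ of the slices.

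The two lemmas of this section are essentially known \cite{kq,ba,kr}. We derive them in the form that we need.

\begin{lemma}\label{l1}
The metric (\ref{metric}) is a perfect fluid solution with velocity $u$ iff $H=H(t)$ and there is a time-independent trace-free tensor $F$ such that
\begin{equation}
\tf{\nabla^2V}+VS=V^2F .
\label{iso}
\end{equation}
The Weyl tensor vanishes iff $F=0$. The energy density and pressure are given by
\begin{equation}
\rho+\Lambda=3H^2+\tfrac12\hat R,\qquad \rho_t=3(\rho+p)V_t/V .
\label{ham}
\end{equation}
Moreover, equation (\ref{iso}) alone implies
\begin{equation}
\tfrac12\,\dd\hat R=3V^3\dv F .
\label{bia}
\end{equation}
\end{lemma}

\begin{proof}
The slices have extrinsic curvature $H\hat g$. By the Codazzi equation, the energy flux vanishes iff $\dd H=0$. The stresses are isotropic iff $\tf{\widehat{\mathrm{Ric}}}=N^{-1}\tf{\hat\nabla^2N}$. The conformal transformation rules give
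\[
\tf{\widehat{\mathrm{Ric}}}=S+V^{-1}\tf{\nabla^2V},\qquad
V\tf{\hat\nabla^2N}=\tf{\nabla^2(NV)}-N\tf{\nabla^2V}.
\]
Since $NV=-V_t/H(t)$, isotropy reads $\tf{\nabla^2V_t}=V_t(S+2V^{-1}\tf{\nabla^2V})$. This says that $V^{-2}(\tf{\nabla^2V}+VS)$ does not depend on $t$.

The magnetic part of the Weyl tensor vanishes, and its electric part is $\tf{\widehat{\mathrm{Ric}}}=VF$. Equations (\ref{ham}) are the Gauss equation and the conservation of energy. Finally, the contracted Bianchi identity of the slices gives $\frac16\dd\hat R=\widehat{\dv}(VF)=V^3\dv F$.
\end{proof}

\begin{lemma}\label{l2}
Let $\gamma=B(x)^2(\dd x^2+\gamma_2)$, where $\gamma_2$ is a 2-metric of Gauss curvature $k$, and let $s(x)$ be a function with $w\equiv\dd s/\dd x>0$. Denote $\dd/\dd s$ by a prime, and put $\beta=B'/B$ and $U=\tf{\dd s\otimes\dd s}$. Then $\tf{\nabla^2s}=\mu U$ and $S=-\kappa U$, where
\begin{equation}
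\mu=\frac{w'}{w}-2\beta,\qquad \kappa=\frac{k}{w^2}+\beta'+\beta(\mu+\beta).
\label{mk}
\end{equation}
If $F=\varphi(s)U$ and $V(t,s)$ solves (\ref{iso}), then
\begin{gather}
3\dv F=2B^{-3}(\varphi Bw^2)'\,\dd s, \label{divF}\\
\tfrac12\hat R=B^{-2}\left[3kV^2+2\varphi w^2V^3-3w^2(V_s-\beta V)^2\right]. \label{Rhat}
\end{gather}
\end{lemma}

\begin{proof}
The product metric $\gamma_0=\dd x^2+\gamma_2$ has scalar curvature $2k$ and trace-free Ricci tensor $-k\tf{\dd x^2}$. The rules used above give
\[
\tf{\nabla^2s}=(s_{xx}-2s_xB_x/B)\tf{\dd x^2},\qquad S=(B(1/B)_{xx}-k)\tf{\dd x^2},
\]
and $\dv F=B^{-3}\dv_{\gamma_0}(BF)$. These are (\ref{mk}) and (\ref{divF}). For $V_0=V/B$, equation (\ref{iso}) becomes $V_{0,xx}=kV_0+\varphi Bw^2V_0^2$. Inserting this in $\frac12\hat R=kV_0^2+2V_0V_{0,xx}-3V_{0,x}^2$ gives (\ref{Rhat}).
\end{proof}

\section{Ideal gas in shear-free evolution}

As in \cite{cf1,cf2}, a solution represents a (generic) ideal gas in local thermal equilibrium when it carries a matter density $n$, a temperature $T$ and a specific entropy $s$ such that:
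\begin{itemize}
\item matter is conserved, that is, the current $nu$ is divergence-free;
\item the specific energy $E=\rho/n$ obeys $T\dd s=\dd E+p\,\dd(1/n)$ in spacetime;
\item $p=nT$, the gas constant being absorbed in $T$.
\end{itemize}
We assume that $n$, $T$ and $\rho$ are positive, and we prescribe no relation between $E$ and $T$. Multiplying $n$ by a constant, and dividing $E$ and $T$ by it, changes neither $\rho$ nor $p$. We write $\pi=p/\rho$ and $h=E+T$. The indicatrix $\chi=u(p)/u(\rho)$ is the squared speed of sound.

It is convenient to introduce
\[
z=(ne^{s})^{1/3},\qquad D=z\,\partial_z .
\]
The thermodynamic relation is then $\dd E=3T\,\dd\ln z$. The conservation laws give $u(s)=0$ and $u(\ln z)=-H\neq0$. Hence, locally,
\begin{equation}
E=E(z),\qquad T=\tfrac13DE,\qquad \rho=e^{-s}z^3E(z).
\label{eos}
\end{equation}
Thus $\pi=\pi(z)$, and the evolution is non barotropic ($\dd\rho\wedge\dd p\neq0$ in spacetime) iff $\dd s\neq0$ and $D\pi\neq0$. We also define two positive functions of $z$,
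\begin{equation}
P=\frac1{3h},\qquad Q=\frac{E}{3h}=\frac1{3(1+\pi)},\qquad\text{for which}\quad
\frac{DQ}{Q}-\frac{DP}{P}=\frac1Q-3 .
\label{PQ}
\end{equation}

Since $u(\ln V)=-H$, the ratio $z/V$ does not depend on time. We rescale $\gamma$ so that
\[
V=z .
\]
We use $z$ as a coordinate along the flow lines, and work on the product of a $z$-interval and a spatial domain. By (\ref{ham}), (\ref{bia}) and (\ref{eos}),
\begin{equation}
\dd\ln z=P\,\vartheta+Q\,\dd s,\qquad \vartheta\equiv3e^s\dv F ,
\label{dz}
\end{equation}
where the 1-form $\vartheta$ is time-independent. Taking the exterior derivative and using (\ref{PQ}) we find
\begin{equation}
\dd\vartheta=(1-3Q)\,\dd s\wedge\vartheta .
\label{int}
\end{equation}

\begin{proposition}\label{p1}
For a non barotropic ideal gas, $\vartheta=\lambda(s)\dd s$ and $z=z(t,s)$, with
\begin{equation}
z_s=zX,\qquad X\equiv\lambda P+Q .
\label{zs}
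\end{equation}
With $U=\tf{\dd s\otimes\dd s}$, the field equation (\ref{iso}) becomes
\begin{equation}
(XDX+X^2+\lambda'P)\,U+X\tf{\nabla^2s}+S=zF .
\label{tens}
\end{equation}
\end{proposition}

\begin{proof}
In (\ref{int}) only $Q$ varies along a flow line, so $\dd s\wedge\vartheta=0$ and $\dd\vartheta=0$. This gives $\vartheta=\lambda(s)\dd s$, and (\ref{dz}) gives (\ref{zs}). Now insert $\nabla^2z=z_{ss}\,\dd s\otimes\dd s+z_s\nabla^2s$ and $z_{ss}=z(XDX+X^2+\lambda'P)$ in (\ref{iso}).
\end{proof}

In (\ref{tens}) the equation of state is unknown, and so is the geometry. The following proposition is the key to separating them.

\begin{proposition}\label{p2}
Let $P$ and $Q$ be the functions (\ref{PQ}) of an ideal gas, with $Q$ not constant. Suppose that, for three distinct numbers $\lambda_i$, the functions $X_i=\lambda_iP+Q$ satisfy
\[
X_iDX_i+X_i^2=\alpha_iP+\beta_iQ+\kappa_i+\varphi_iz
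\]
on an interval, with constant coefficients. Then $\varphi_1=\varphi_2=\varphi_3=0$.
\end{proposition}

\begin{proof}
Put $\ell=1+DP/P$. By (\ref{PQ}), $DQ=Q(\ell-4)+1$, and so for any constant $\lambda$
\[
XDX+X^2=\lambda^2P^2\ell+\lambda\,[PQ(2\ell-3)+P]+Q^2(\ell-3)+Q .
\]
Inverting the Vandermonde matrix of the $\lambda_i$ we obtain
\begin{equation}
P^2\ell=A_2,\qquad PQ(2\ell-3)=A_1,\qquad Q^2(\ell-3)=A_0,
\label{three}
\end{equation}
where $A_j=a_jP+b_jQ+c_j+d_jz$ has constant coefficients and $\varphi_i=d_2\lambda_i^2+d_1\lambda_i+d_0$. We assume that some $d_j$ is nonzero and derive a contradiction.

\emph{$P$ and $Q$ are algebraic.} They solve the system $DP=A_2/P-P$, $DQ=A_0/Q-Q+1$, so they are analytic. The function $E=Q/P$ is not constant, because $T>0$. Eliminating $\ell$ from (\ref{three}) gives
\[
E^2A_2-EA_1+A_0=0,\qquad 2EA_2-A_1=3EP^2 .
\]
Substitute $Q=EP$. The coefficient of $z$ in the first equation is $d_2E^2-d_1E+d_0\not\equiv0$. Hence $z$ is an affine function of $P$ with coefficients in $\mathbb R(E)$. The second equation is then a quadratic for $P$ over $\mathbb R(E)$, with leading coefficient $3E$. Therefore $\mathbb R(z,P,Q)$ has transcendence degree one, and $P$ and $Q$ are algebraic over $\mathbb R(z)$.

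\emph{Behaviour at infinity.} Continue $P$ and $Q$ analytically to $z=\infty$ and expand them in Puiseux series. Equations (\ref{PQ}) and (\ref{three}) remain valid. If $\deg f$ is the leading exponent of a nonzero series $f$, then $Df/f\to\deg f$. Thus
\[
\ell\to1+\deg P,\qquad 1/Q\to3+\deg Q-\deg P ,
\]
and in particular $\deg Q\geq0$. If $\deg Q>0$, then $\deg P=3+\deg Q$, and $P^2\ell$ has higher degree than $A_2$. So $\deg Q=0$. The same comparison excludes $\deg P>1/2$. If $\deg P<1/2$, every term in (\ref{three}) other than the $d_jz$ has degree less than one, so all the $d_j$ vanish. Hence $\deg P=1/2$ and $\ell\to3/2$.

It follows that $\deg A_0=0$ and $\deg A_1<1/2$, and so $d_0=a_0=d_1=a_1=0$.

\emph{The contradiction.} The last two equations in (\ref{three}) now give
\[
\ell=3+\frac{b_0}{Q}+\frac{c_0}{Q^2},\qquad
P=\frac{Q(b_1Q+c_1)}{3Q^2+2b_0Q+2c_0}\equiv\mathcal P(Q).
\]
The rational function $\mathcal P$ is nonzero, and has degree $0$ or $-1$ at $Q=\infty$. On the other hand, from $DP=P(\ell-1)$ and $DQ=Q(\ell-4)+1$,
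\[
\frac{Q}{\mathcal P}\frac{\dd\mathcal P}{\dd Q}=\frac{2Q^2+b_0Q+c_0}{-Q^2+(1+b_0)Q+c_0}.
\]
Since $Q$ is not constant, this is an identity between rational functions of $Q$. It shows that $\mathcal P$ has degree $-2$, which is a contradiction.
\end{proof}

With these two propositions the classification takes five steps:
\begin{enumerate}
\item Deduce the symmetries of the metric from (\ref{tens}).
\item Show that the coefficients in (\ref{tens}) are constant.
\item Integrate, to obtain the metric and the thermodynamic variables.
\item List the solutions with nonzero Weyl tensor.
\item Compute the indicatrix function.
\end{enumerate}

\section{Ideal gas Stephani--Barnes solutions}

In this section the gas is non barotropic. The statements are local, and hold near every point of an open dense set.

\subsection*{1. Symmetries}

Let $\mu U$, $-\kappa U$ and $\varphi U$ be the orthogonal projections of $\tf{\nabla^2s}$, $S$ and $F$ on $U$. The coefficients are functions of the spatial point. The $U$-component of (\ref{tens}) is
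\begin{equation}
XDX+X^2+\mu X+\lambda'P=\kappa+\varphi z .
\label{C}
\end{equation}

We claim that there is no interval of values of $s$ on which $X=x_0(s)+x_1(s)z$. Suppose there is one.
\begin{itemize}
\item If $\lambda$ is not constant on it, then $P$ and $Q$ are both affine in $z$. The $z^2$ term of (\ref{C}) gives $x_1=0$ for every $s$, so $P$ and $Q$ are constant.
\item If $\lambda$ is constant, the same term gives $x_1=0$. Then (\ref{tens}) gives $F=0$, so $\lambda=0$ and $Q=X$ is constant.
\end{itemize}
Both cases contradict $D\pi\neq0$.

We may therefore assume that $1$, $z$ and $X$ are linearly independent functions of $z$. The components of (\ref{tens}) orthogonal to $U$ then give
\begin{equation}
\tf{\nabla^2s}=\mu U,\qquad S=-\kappa U,\qquad F=\varphi U .
\label{umb}
\end{equation}
Subtracting (\ref{C}) at two points with the same entropy shows that $\mu$, $\kappa$ and $\varphi$ depend only on $s$.

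Choose $\psi(s)$ with $\psi''+\mu\psi'=0$ and $\psi'\neq0$. Then $\tf{\nabla^2\psi}=0$. By a classical result of Brinkmann \cite{br}, a metric that admits such a function is locally a warped product over its level sets. That is, $\gamma=B(x)^2(\dd x^2+\gamma_2)$ with $s=s(x)$. The second equation in (\ref{mk}) shows that the Gauss curvature $k$ of $\gamma_2$ is a function of $x$, so it is constant. We write $\gamma_2=\dd\Sigma_k^2$.

Thus the metric has spherical, plane or hyperbolic symmetry. In particular, the models of \cite{wb} with a single Killing vector are never non barotropic ideal gases.

\subsection*{2. Ideal gas condition}

Where $\varphi$ vanishes identically, $F=0$ and so $\lambda=0$. Where $\varphi\neq0$, the function $\lambda$ cannot take three different values, by proposition \ref{p2} applied to (\ref{C}). In both cases $\lambda$ is constant, and $X$ is a function of $z$ alone. Since $1$, $z$ and $X$ are independent, (\ref{C}) becomes
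\begin{equation}
XDX+X^2+\mu X=\kappa+\varphi z,\qquad \mu,\ \kappa,\ \varphi\ \text{constant}.
\label{abel}
\end{equation}

Equation (\ref{zs}) is now autonomous, and its solutions are $z=Z(\xi)$ with $\xi=s+\tau(t)$. Since $z_t\neq0$, we can take $\tau$ as the time coordinate. Equation (\ref{abel}) becomes $Z''+\mu Z'=\kappa Z+\varphi Z^2$. So the temperature is a travelling wave in the entropy, and its profile is governed by the travelling wave equation of Fisher type.

\subsection*{3. Metric and thermodynamic variables}

\begin{theorem}\label{t1}
Up to a constant factor in $n$, the non barotropic ideal gas Stephani--Barnes solutions are locally the following. Take constants $\mu,\kappa,\varphi,\lambda$, put $\Delta=\mu^2+4\kappa$, and let $Z(\xi)$, $\Phi(\xi)$ and $w(s)$ solve
\begin{gather}
Z''+\mu Z'=\kappa Z+\varphi Z^2,\qquad \Phi'-\Phi=\lambda Z^3, \label{Z}\\
w'''=\Delta w',\qquad \varphi\,(5w'-\mu w)=\lambda e^{-(1+\mu)s}. \label{w}
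\end{gather}
With $\xi=s+\tau$ and the constant $k=\frac14(\Delta w^2+w'^2-2ww'')$, the metric is
\begin{equation}
g=-\left(\frac{Z'}{HZ}\right)^2\dd\tau^2+\frac{e^{-\mu s}}{Z^2}\left(\frac{\dd s^2}{w}+w\,\dd\Sigma_k^2\right).
\label{g}
\end{equation}
The function $H$ is given by
\begin{equation}
3H^2=\Lambda+e^{-s}\Phi-e^{\mu s}\Big\{2\varphi wZ^3+\frac{3kZ^2}{w}-3w\Big[Z'+\Big(\mu-\frac{w'}{w}\Big)\frac Z2\Big]^2\Big\},
\label{H}
\end{equation}
whose right-hand side depends only on $\tau$. The specific entropy is $s$, and
\begin{equation}
\rho=e^{-s}\Phi,\qquad n=e^{-s}Z^3,\qquad \pi=\frac{Z\Phi'}{3Z'\Phi}-1,\qquad T=\frac{\pi\Phi}{Z^3}.
\label{therm}
\end{equation}
The domain is any region where $w$, $Z$, $\Phi$, $\pi$ and $H^2$ are positive and $Z'\pi'\neq0$. The solution is conformally flat if $\varphi=0$, and of type D otherwise.
\end{theorem}

\begin{proof}
Start from an ideal gas solution and apply lemma \ref{l2}. Since $\mu$ is constant, the first equation in (\ref{mk}) gives $B^2=B_0^2we^{-\mu s}$, and we make $B_0=1$ by rescaling $n$. This gives (\ref{g}). The second equation in (\ref{mk}) becomes $4k=\Delta w^2+w'^2-2ww''$, whose derivative is $w'''=\Delta w'$.

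By (\ref{divF}), the relation $3e^s\dv F=\lambda\,\dd s$ is the second equation in (\ref{w}). With $\Phi=Z^3E$, the relation $\rho_s=\lambda e^{-s}z^3$ is the second equation in (\ref{Z}). Equation (\ref{H}) follows from (\ref{ham}) and (\ref{Rhat}), and (\ref{therm}) follows from (\ref{eos}).

Conversely, take solutions of (\ref{Z}) and (\ref{w}), and put $V=Z$ and $\gamma=e^{-\mu s}(\dd s^2/w+w\,\dd\Sigma_k^2)$. By lemma \ref{l2}, equation (\ref{iso}) holds with $F=\varphi U$. By (\ref{bia}) and (\ref{divF}), $\frac12\hat R_s=\lambda e^{-s}Z^3=(e^{-s}\Phi)_s$. Hence (\ref{H}) defines a function of $\tau$ alone, and lemma \ref{l1} gives a perfect fluid solution with $\rho=e^{-s}\Phi$.

The density $n$ is conserved, because $n/V^3$ does not depend on time. The quantity $E=\Phi/Z^3$ is a function of $z$, and the second equation in (\ref{ham}) gives $p=\frac13nDE$. With $T=\frac13DE$, this is the ideal gas law, and the thermodynamic relation holds.

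Finally, the Weyl tensor is purely electric and proportional to $\varphi U$, which has a double eigenvalue.
\end{proof}

The case $\varphi=0$ forces $\lambda=0$, and reproduces the ideal gas Stephani Universes of \cite{cf1,cf2}.

\subsection*{4. The seven families of type D}

For a number $j$, define the function of $\xi$
\[
I_j=2\varphi Z^3-3\left[Z'+\tfrac12(\mu-j)Z\right]^2+\tfrac34(\Delta-j^2)Z^2 .
\]

\begin{theorem}\label{t2}
The solutions of theorem \ref{t1} with $\varphi\neq0$ are those of the following table, in which the constants $w_1$ and $w_2$ are nonzero where they appear and zero otherwise.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
Family & $\mu$ & $\Delta$ & $w(s)$ & $k$\\ \hline
I & $0$ & any & $w_1$ & $\Delta w_1^2/4$\\
II & $\neq0$ & $\mu^2/25$ & $w_1e^{\mu s/5}$ & $0$\\
III & $-1$ & any & $w_2$ & $\Delta w_2^2/4$\\
IV & $\neq-1,\,-5/6$ & $(1+\mu)^2$ & $w_2e^{-(1+\mu)s}$ & $0$\\
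V & $0$ & $1$ & $w_1+w_2e^{-s}$ & $w_1^2/4$\\
VI & $-1$ & $1/25$ & $w_1e^{-s/5}+w_2$ & $w_2^2/100$\\
VII & $-5/4$ & $1/16$ & $w_1e^{-s/4}+w_2e^{s/4}$ & $-w_1w_2/16$
\end{tabular}
\end{center}
In all of them $\lambda=-(5+6\mu)\varphi w_2$, and
\begin{equation}
\Phi=w_2I_{-1-\mu}+me^{\xi},\qquad 3H^2=\Lambda+me^{\tau}-w_1Ce^{-6\mu\tau/5}.
\label{fried}
\end{equation}
Here $m$ is an arbitrary constant, and $C=e^{6\mu\xi/5}I_{\mu/5}$ is constant whenever $w_1\neq0$. Every family contains non barotropic solutions with $0<p<\rho$, for every value of $\Lambda$.
\end{theorem}

\begin{proof}
If $\mu\neq-5/6$, the second equation in (\ref{w}) gives
\begin{equation}
w=w_1e^{\mu s/5}+w_2e^{-(1+\mu)s},\qquad \lambda=-(5+6\mu)\varphi w_2 .
\label{wsol}
\end{equation}
If $\mu=-5/6$, it gives $w=(w_1+\lambda s/(5\varphi))e^{-s/6}$. Since $j^3-\Delta j$ has no nonzero double root, $w'''=\Delta w'$ forces $\lambda=0$, and (\ref{wsol}) holds with $w_2=0$.

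The equation $w'''=\Delta w'$ is now equivalent to
\[
w_1\,\mu\,(\mu^2-25\Delta)=0,\qquad w_2\,(1+\mu)\,[(1+\mu)^2-\Delta]=0 .
\]
The case $w_2=0$ gives families I and II, and the case $w_1=0$ gives III and IV. If $w_1w_2\neq0$, then $\mu=0$, or $\mu=-1$, or $\mu^2=25(1+\mu)^2$. As $\mu\neq-5/6$, the last condition means $\mu=-5/4$. These are families V, VI and VII.

Put $\Psi=Z'+\frac12\mu Z$. After substituting the value of $k$, the brace in (\ref{H}) becomes
\[
w\left(2\varphi Z^3-3\Psi^2+\tfrac34\Delta Z^2\right)+3w'Z\Psi-\tfrac32w''Z^2 .
\]
This is linear in $w$, and equals $e^{js}I_j$ for $w=e^{js}$. Hence
\[
3H^2=\Lambda+e^{-s}\left(\Phi-w_2I_{-1-\mu}\right)-w_1e^{6\mu s/5}I_{\mu/5}.
\]
Differentiating $I_j$ and using (\ref{Z}) gives
\[
I_j'+(\mu+j)I_j=(5j-\mu)\varphi Z^3+\tfrac32\,j(\Delta-j^2)Z^2 .
\]
The last term vanishes for each exponent $j$ that occurs in $w$. For $j=\mu/5$ this shows that $C$ is constant. For $j=-1-\mu$ it shows that $w_2I_{-1-\mu}$ solves the equation for $\Phi$. This proves (\ref{fried}).

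For the last statement, choose $Z>0$ and $1/6<Z'/Z<1/3$ at a point where $w>0$, and let $m\to\infty$. Then $\Phi$ and $H^2$ become positive there, and $\pi$ tends to $Z/(3Z')-1$, which lies in $(0,1)$. The function $\pi$ cannot be a positive constant. If it were, we would have $X=x_0+x_1z^{-3\pi}$, and (\ref{abel}) would force $\varphi=0$.
\end{proof}

The energy density is spatially homogeneous in families I and II only. The function $w$ has a zero only in families V--VII, when $w_1w_2<0$. At that zero $w'^2=4k>0$, so it is a regular centre of spherical symmetry.

The five families with $w_1\neq0$ can be integrated with Weierstrass functions. If $\mu=0$, the constancy of $C$ expresses $Z'^2$ as a cubic in $Z$. If $\mu\neq0$, then $\Delta=\mu^2/25$, which is the integrable case of the Fisher equation found in \cite{az}:
\begin{equation}
Z=\zeta^2\tilde y(\zeta),\qquad \zeta=e^{-\mu\xi/5},\qquad \frac{\dd^2\tilde y}{\dd\zeta^2}=\frac{25\varphi}{\mu^2}\,\tilde y^2 .
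\label{wp}
\end{equation}
All these line elements lie in the class of \cite{kq,ba}. What is new here is that they are ideal gases, and that there are no others.

\subsection*{5. Indicatrix function}

Along the flow, $u(\rho)=h\,u(n)$ and $u(p)=n\,u(h)$, so $\chi=Dh/(3h)$. From $h=(\lambda+E)/(3X)$ and (\ref{abel}) we obtain
\begin{equation}
\chi=\frac13\left[1+\frac1X\left(\mu+\frac{\pi}{1+\pi}\right)-\frac{\kappa+\varphi Z}{X^2}\right],\qquad X=\frac{Z'}{Z}.
\label{chi}
\end{equation}
Equations (\ref{therm}) and (\ref{chi}) give $\chi(\pi)$ in parametric form. For $\varphi=0$ we have $1/X=3(1+\pi)$, and we recover the quadratic of Coll and Ferrando,
\begin{equation}
\chi=\pi+\tfrac13+\mu(1+\pi)-3\kappa(1+\pi)^2 .
\label{quad}
\end{equation}

The type D solutions carry other gases. For example, take family V with $w=2(1-e^{-s})$, $m=0$, $\Lambda>0$ and $Z=-\frac{3}{8\varphi}\cosh^{-2}(\xi/4)$, where $\varphi<0$ and $\xi>0$. Then $C=0$, $3H^2=\Lambda$ and
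\[
\pi=\frac{\coth(\xi/4)-1}{6},\qquad \chi=\frac{\pi(4+12\pi+18\pi^2)}{3(1+\pi)} .
\]

\section{Specific gases and a collapsing sphere}

\subsection*{1. Classical and Synge gases}

A classical ideal gas has $E=1+c_vT$, with $c_v$ a positive constant. The Synge gas \cite{sy} has $h=K_3(1/T)/K_2(1/T)$, where the $K_\nu$ are modified Bessel functions. It is known that no strict Stephani Universe is a classical ideal gas \cite{cf2,mfs}. The next theorem removes conformal flatness, and also covers isentropic evolutions.

\begin{theorem}\label{t3}
Every Stephani--Barnes solution whose source is a classical ideal gas or a Synge gas is locally a Friedmann--Robertson--Walker model.
\end{theorem}

\begin{proof}
For both gases, $E$, $h$ and $z$ are analytic functions of $T>0$, and $\pi$ is not constant. Also $D=(3T/c_v)\,\dd/\dd T$, where $c_v=\dd E/\dd T>0$. If $\dd s$ and $\vartheta$ vanish identically, then $z=z(t)$ by (\ref{dz}). Equation (\ref{iso}) then gives $S=F=0$, and the metric is Robertson--Walker. Otherwise, one of the following cases occurs.

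(a) Somewhere $\dd s\neq0$. Then (\ref{abel}) holds with $X=(\lambda+E)/(3h)$, and $X$ is not constant.

(b) The entropy is constant, and somewhere $\vartheta\neq0$. By (\ref{int}), $\vartheta=\dd\psi$ locally, and by (\ref{dz}), $z=z(t,\psi)$ with $z_\psi=zP$. So (\ref{tens}) holds with $\psi$ in place of $s$, with $X=P=1/(3h)$, and without the term $\lambda'P$. We contract it with $F$ at a point where $F\neq0$.

In both cases there are constants such that
\begin{equation}
\alpha\,(XDX+X^2)+\mu X=\kappa+\varphi z ,
\label{gen}
\end{equation}
with $\alpha=1$ in case (a) and $\varphi\neq0$ in case (b). By analyticity, (\ref{gen}) holds for all $T>0$.

For the classical gas, $X$ is a rational function of $T$ with a simple pole at $T_*=-1/(c_v+1)$. The function $z\propto T^{c_v/3}$ continues regularly to $T_*$. The left-hand side of (\ref{gen}) has a pole at $T_*$ unless $\alpha=\mu=0$, and in that case $\varphi=0$. This excludes both (a) and (b).

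For the Synge gas, $c_v=\frac32+O(T)$ as $T\to0$. Thus $z$ is asymptotic to a positive multiple of $T^{1/2}$, while the left-hand side of (\ref{gen}) is a constant plus $O(T)$. Hence $\varphi=0$. Only case (a) remains, and (\ref{quad}) holds for all $T$. The low temperature behaviour $\chi=\frac53\pi+o(\pi)$ then forces $\chi=\frac53\pi+\pi^2$. This equals $2/3$ at $\pi=1/3$, whereas $\pi$ and $\chi$ both tend to $1/3$ as $T\to\infty$.
\end{proof}

\subsection*{2. An ideal gas sphere that forms a black hole}

For an ideal gas, the energy conditions and the relativistic compressibility conditions read \cite{cfs}
\begin{equation}
0<\pi<1,\qquad \frac{\pi}{2\pi+1}<\chi<1,\qquad (1+\pi)(\chi-\pi)\frac{\dd\chi}{\dd\pi}+2\chi(1-\chi)>0 .
\label{phys}
\end{equation}
Let $y(\zeta)$ be the elliptic function defined by
\[
y''=-\tfrac32y^2,\qquad y(0)=1,\qquad y'(0)=0,
\]
so that $y'^2=1-y^3$, and put $v=-\zeta y'/y$. For a constant $M>0$, let $a(t)$ solve $\dot a=-4/(M\sqrt a)$, and put $\zeta=(1-r^2)/\sqrt a$.

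\begin{theorem}\label{t4}
For $0\le r<1$ and $a\geq3$, the metric
\begin{equation}
g=-\left(1-\frac v2\right)^2\dd t^2+\frac{M^2a^2}{4y^2}\left(\dd r^2+r^2\dd\Sigma_1^2\right)
\label{star}
\end{equation}
is a non barotropic ideal gas solution with $\Lambda=0$, and
\begin{equation}
n=\frac{120\,(1-r^2)\,y^3}{M^2a^3},\qquad E=\frac{1}{\zeta y^3}\int_0^\zeta y^3\,\dd\zeta,\qquad s=5\ln(1-r^2).
\label{starth}
\end{equation}
It has the following properties.
\begin{enumerate}
\item The centre is regular. The functions $\rho$, $p$ and $T$ are positive, decrease outwards, and vanish at $r=1$.
\item At $r=1$ it satisfies the Darmois junction conditions with the Schwarzschild metric of mass $M$. The surface has radius $Ma/2$, so it falls from infinity and crosses the horizon at $a=4$.
\item Conditions (\ref{phys}) and $E>1$ hold everywhere in the gas.
\end{enumerate}
\end{theorem}

\begin{proof}
In the stated domain $0<\zeta^2\le1/3$. The equation for $y$ gives $0<-y'\le\frac32\zeta$ and $1>y\geq1-\frac34\zeta^2\geq\frac34$. Hence $0<v\le2/3$, and (\ref{star}) is analytic up to $r=1$.

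Take family VI with $w_1=-w_2=10$, $m=0$ and $\varphi=-3/(50Z_0)$, where $Z_0=\sqrt{40}/M$. By (\ref{wp}), $Z=Z_0\zeta^2y$ is a solution. The substitution $e^{s/5}=1-r^2$, $e^{\tau/5}=a^{-1/2}$ turns (\ref{g}) into (\ref{star}). Using $y'^2+y^3=1$ we find
\[
C=-\tfrac3{25}Z_0^2,\qquad I_0=-\tfrac3{25}Z_0^2\,\zeta^5(\zeta-yy'),\qquad (\zeta-yy')'=\tfrac52y^3 .
\]
Then (\ref{fried}) gives
\[
H^2=\frac{16}{M^2a^3}=\frac{\dot a^2}{a^2},\qquad \rho=\frac{120}{M^2a^{5/2}}\int_0^\zeta y^3\,\dd\zeta .
\]
This yields (\ref{starth}), with $n$ normalized so that $E\to1$ as $\zeta\to0$.

At $r=1$ we have $y=1$, $y'=0$, $N=1$ and $N_r=0$. The areal radius $Y=Mar/(2y)$ has normal derivative $1$ there, and it satisfies $\dot Y^2=2M/Y$. These data fix both fundamental forms of the surface. They coincide with those of the surface generated by the radial Schwarzschild geodesics of unit energy. This proves 2.

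Write $\partial=\zeta\,\dd/\dd\zeta$, so that $D=\partial/(2-v)$. We have
\[
\partial v=v+v^2+\tfrac32\zeta^2y>v,\qquad \partial(\zeta^2y)=(2-v)\zeta^2y>0 .
\]
Thus $v$ and $\partial v$ increase with $\zeta$, and $\partial v\le29/18$. Since $y$ decreases, $E>1$. The function $J=\partial\ln E=3v-1+1/E$ therefore satisfies
\[
J<3v,\qquad \partial J=3\,\partial v-J/E>0 .
\]
As $J\to0$ when $\zeta\to0$, both $J$ and $E$ are positive and increasing. Now
\[
\pi=\frac{J}{3(2-v)},\qquad h=\frac{5E+1}{3(2-v)},\qquad
\chi=\frac1{3(2-v)}\left[\frac{5E}{5E+1}\,J+\frac{\partial v}{2-v}\right].
\]
Hence $\pi$ and $\chi$ are positive and have positive derivatives with respect to $\zeta$. The same holds for $T=\pi E$ and, at fixed $a$, for $\rho$ and $p$. This proves 1.

The bounds on $v$, $J$ and $\partial v$ give $\pi<1/2$ and $\chi<\frac14(2+\frac{29}{24})<1$. The identity $D\pi=3(1+\pi)(\chi-\pi)$ gives $\chi>\pi$. Together with $\dd\chi/\dd\pi>0$, these inequalities imply (\ref{phys}).
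\end{proof}

The metric (\ref{star}) belongs to the elliptic class considered by Wyman \cite{wy} and Faulkes \cite{fa}. Unlike an ideal gas Stephani Universe, whose energy density is spatially constant, it describes a body whose density falls to zero at its surface.

At low temperature $\chi/\pi\to4/3$. The model is thus a relativistic analogue of the Newtonian homologous collapse with adiabatic index $4/3$ \cite{gw}, although it is not isentropic. Its specific entropy decreases outwards and diverges logarithmically at the surface, where the entropy density $ns$ tends to zero. We make no claim about its stability. Shear-free ideal gases with nonzero vorticity are not covered by our results.

\end{document}
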